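\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\A {\mathfrak{A}}
\def\P {\mathbb{P}}
\def\OO {\mathcal{O}}
\def\II {\mathcal{I}}
\def\G {\overline{G}}
\def\mult {\mathrm{mult}}
\def\Cl {\mathrm{Cl}}

\title{Equivariant birational rigidity of quartic double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for $G$-birational superrigidity of an arbitrary nodal quartic double solid with an arbitrary finite group $G$.
We also show that a smooth quartic double solid is $G$-birationally rigid if and only if $G$ preserves no line in~$\P^3$.
\end{abstract}

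\sloppy
\maketitle

\section{Introduction}

Let $G$ be a finite group. To classify actions of $G$ on rationally connected threefolds up to birational equivalence, and in particular embeddings $G\hookrightarrow\mathrm{Cr}_3(\mathbb{C})$ up to conjugation, one has to know which $G$-Fano threefolds are $G$-birationally rigid or superrigid (see \cite[Definition~3.1.1]{CS16}). The groups for which $\P^3$ is rigid were found in \cite{CS19}. For cubic threefolds, see \cite{CKM} and the references therein.

For quartic double solids, the first result of this kind is due to Cheltsov, Przyjalkowski and Shramov \cite{CPS16}. They showed that $\A_5$-invariant quartic surfaces with isolated singularities lie in two pencils. For one of them, Hashimoto's pencil, they proved that the double solid is $\A_5$-birationally superrigid unless it is the threefold $X_5$ with five nodes. Later Avilov studied double solids with fifteen nodes \cite{Av19} and restricted the possible rigid actions on rational non-$\mathbb{Q}$-factorial ones \cite{Av22}. Cheltsov proved superrigidity of Kummer double solids for the groups whose image in $\mathrm{PGL}_4(\mathbb{C})$ contains all translations by two-torsion points~\cite{Ch23}. The rationality questions left open in \cite{CPS16,CPS19} were recently answered in~\cite{CKPZ}.

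In this paper, we extend the superrigidity theorem of \cite{CPS16} to all nodal quartic double solids and all finite groups. Let $\tau\colon X\to\P^3$ be the double cover branched over a quartic surface $S$ that is smooth or has only nodes. Let $G\subset\mathrm{Aut}(X)$ be a finite subgroup such that $X$ is a $G$-Fano threefold, that is, $\mathrm{rk}\,\Cl(X)^G=1$. A \emph{quadrangle} is a set of four coplanar points no three of which are collinear. A \emph{tripod} is a union of three concurrent non-coplanar lines. We call a curve in $X$ a line, a conic, a pair of skew lines, and so on, if $\tau$ maps it isomorphically onto such a curve in~$\P^3$.

\begin{theorem}\label{theorem:main}
The threefold $X$ is $G$-birationally superrigid if and only if none of the following conditions holds:
\begin{itemize}
\item[(A)] there is a $G$-invariant line in $\P^3$;
\item[(B)] $G$ fixes a smooth point of $X$ that lies on only finitely many lines in $X$;
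\item[(C)] $X$ contains a $G$-invariant pair of skew lines or a $G$-invariant twisted cubic;
\item[(D)] some $G$-orbit of at most seven nodes contains no quadrangle;
\item[(E)] $X$ contains a $G$-invariant smooth conic passing through a $G$-orbit of four nodes, or a $G$-invariant tripod or smooth rational quartic passing through a $G$-orbit of six nodes.
\end{itemize}
\end{theorem}

The points and curves in (B) and (C) give rise to birational involutions. This leads to the following result.

\begin{theorem}\label{theorem:rigid}
Suppose that neither \textup{(D)} nor \textup{(E)} holds; for instance, $X$ is smooth, or every $G$-orbit of nodes has at least eight points. Then $X$ is $G$-birationally rigid if and only if there are no $G$-invariant lines in $\P^3$. In this case $\mathrm{Bir}^G(X)$ is generated by $\mathrm{Aut}^G(X)$ and birational involutions, one for each point in \textup{(B)} and each curve in~\textup{(C)}.
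\end{theorem}

When (D) or (E) holds, $X$ is not $G$-birationally superrigid, but we do not decide whether it is $G$-birationally rigid.

\begin{corollary}\label{corollary:transitive}
Suppose that $G$ has no fixed points in $\P^3$. Then $X$ is $G$-birationally superrigid if and only if neither \textup{(A)} nor \textup{(C)} holds and every $G$-orbit of nodes has at least eight points.
\end{corollary}

In particular, we can treat the second icosahedral pencil of \cite{CPS16} (see also \cite{Do}).

\begin{corollary}\label{corollary:A5}
A quartic double solid with isolated singularities and a faithful action of $\A_5$ is $\A_5$-birationally superrigid if and only if it is not $X_5$.
\end{corollary}

Our proof starts as in \cite{CPS16}. From there we borrow the bound on the degree of a non-canonical curve, the use of residual curves on $K3$ surfaces, and the exclusion of nodes by cubics and by conics through a quadrangle. We use Nadel vanishing in the spirit of \cite{CS16,CS19}. Links given by an invariant line and by three or five nodes appear in \cite{CPS16,Av19}. The main difficulty is that we have no list of groups, and hence no list of invariant curves; moreover, these curves may pass through many nodes.

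\medskip
{\bf Notation.}
We work over $\mathbb{C}$ and write $X=\{w^2=F\}\subset\P(1,1,1,1,2)$. We denote by $\sigma$ the Galois involution of $\tau$, by $\G$ the image of $G$ in $\mathrm{PGL}_4(\mathbb{C})$, and by $H$ the pull-back of a plane to $X$ or to a blow up of $X$. Degrees are taken with respect to $H$. We identify the nodes of $X$ and $S$. Recall that there are at most $16$ of them, at most six in a plane, and at most three on a line. Unless another group is named, \emph{invariant} and \emph{orbit} refer to~$G$. Points in $\P^3$ are \emph{in general position} if any four or fewer of them are linearly independent.

\section{Groups and orbits of nodes}\label{section:groups}

The projection from an invariant line in $\P^3$, or from a $G$-fixed node, gives an equivariant rational fibration of $X$ with uniruled fibers. In these cases $X$ is not $G$-birationally rigid. \emph{Thus, in Sections~\ref{section:groups}--\ref{section:exclusion} we assume that there are no invariant lines in $\P^3$ and no $G$-fixed nodes.}

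By complete reducibility, there are two possibilities. Either $\P^3$ contains no fixed points and no invariant planes, and we say that $G$ is \emph{transitive}. Or there are exactly one fixed point $O$ and one invariant plane $\Pi\not\ni O$, and we say that $G$ is \emph{intransitive}. In the latter case $O\notin S$, since otherwise the tangent plane to $S$ at $O$ would be invariant. We will often use that $\{O\}$ is the only possible invariant set of one or two points, and that there are no invariant pairs of planes.

\begin{lemma}\label{lemma:rational-curves}
The group $\G$ is neither cyclic nor dihedral. An orbit on an invariant smooth rational curve in $\P^3$ has length $4$, $6$, $8$, or at least $12$. An invariant effective divisor of bi-degree $(1,j)$ with $2\leqslant j\leqslant 4$ on an invariant smooth quadric is a smooth rational curve.
\end{lemma}

\begin{proof}
Irreducible projective representations of cyclic and dihedral groups have dimension at most two. An invariant smooth rational curve spans $\P^3$ or $\Pi$, so $G$ acts on it through $\A_4$, $\mathfrak{S}_4$, or $\A_5$. In the last assertion, the component of bi-degree $(1,i)$ is invariant, so $i\geqslant 1$. The rest cuts out on it an invariant divisor of degree at most three, which must be zero.
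\end{proof}

Put $f=x^2+y^2+z^2$ and $s=x^2y^2+y^2z^2+z^2x^2$.

\begin{lemma}\label{lemma:intransitive}
Suppose that $G$ is intransitive. In suitable coordinates $t,x,y,z$ one has $O=[1:0:0:0]$ and $\Pi=\{t=0\}$, and $G$ contains a subgroup $G_0$ that fixes $t$ and $w$ and is generated by the cyclic permutation of $x,y,z$ and a diagonal matrix $\delta$, where either
\begin{itemize}
\item[(I)] $\delta=\mathrm{diag}(1,-1,-1)$, $G_0\cong\A_4$, and $F=t^4+at^2f+btxyz+\alpha f^2+\beta s$, or
\item[(II)] $\delta=\mathrm{diag}(\zeta_7,\zeta_7^2,\zeta_7^4)$, $|G_0|=21$, and $F=t^4+btxyz+\alpha(x^3z+y^3x+z^3y)$, $\alpha\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Linearize the action so that $t$ is invariant. Then $F=t^4+t^2f_2+tf_3+f_4$ with invariant forms $f_i(x,y,z)$, and $f_4\ne 0$. By the classification of finite subgroups of $\mathrm{PGL}_3(\mathbb{C})$, see \cite[\S4]{DI}, the image of $G$ in $\mathrm{Aut}(\Pi)$ contains, in suitable coordinates, the cyclic permutation and a non-trivial diagonal group $\Delta$ normalized by it. A monomial of $f_4$ and its cyclic shifts transform by the same character of $\Delta$. For monomials of types $x^4$, $x^3y$, $x^2y^2$, $x^2yz$, this confines $\Delta$ to $(\mathbb{Z}/4)^2$, $\mathbb{Z}/7$, $(\mathbb{Z}/2)^2$, and the trivial group, respectively. So the image of $G$ contains the image of one of the two groups $G_0$.

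The kernel of $G\to\mathrm{Aut}(\Pi)$ is a central $2$-group. Hence the cyclic permutation lifts to an element of order three, which is again the cyclic permutation after rescaling the coordinates. The matrix $\delta$ is a commutator of lifts. It remains to write down the $G_0$-invariant quartic forms.
\end{proof}

\begin{remark}\label{remark:G0}
The $G_0$-orbits in $\Pi$ have lengths $3,4,6,12$ in case (I) and $3,7,21$ in case~(II). The only one of length $3$ consists of the coordinate points. The $G_0$-invariant curves in $\Pi$ of degree at most three are the triangle $xyz=0$ and, in case (I), the three conics $x^2+\omega y^2+\omega^2z^2=0$ with $\omega^3=1$. The pairwise intersections of these conics are the $G_0$-orbits of length $4$. Furthermore, $G_0$ preserves no pair or triple of skew lines. Indeed, each of these lines would be preserved by the commutator subgroup of $G_0$, and thus would be an edge of the coordinate tetrahedron.
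\end{remark}

\begin{remark}\label{remark:prime}
An orbit of prime length $p$ in $\P^3$ is cyclically permuted by an element of $G$. So in suitable coordinates on its span it consists of the points $[\zeta^{a_0}:\ldots:\zeta^{a_r}]$ with $\zeta^p=1$, where the $a_i$ are distinct modulo $p$. Any $r+1$ of these points are linearly independent, because all minors of the matrix $(\zeta_p^{ij})$ are non-zero by Chebotarev's theorem.
\end{remark}

\begin{remark}\label{remark:seven}
A twisted cubic $\Gamma$ contains at most seven nodes. Indeed, if it contains seven of them, then $\Gamma\subset S$, and $dF$ is a non-zero section of $\mathcal{N}^\vee_{\Gamma/\P^3}(4)\cong\OO_{\P^1}(7)^{\oplus 2}$ that vanishes at the nodes.
\end{remark}

\begin{lemma}\label{lemma:orbits}
Suppose that \textup{(D)} does not hold. Then every orbit of nodes has length $4$, $6$, or at least $8$. Lengths $4$ and $6$ occur only if $G$ is intransitive, and an orbit of four nodes lies in $\Pi$. In case \textup{(II)} the threefold $X$ is smooth. No node lies on an invariant pair of skew lines or on an invariant twisted cubic in $\P^3$.
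\end{lemma}

\begin{proof}
Let $\Sigma$ be an orbit of at most seven nodes, so that it contains a quadrangle. If $\Sigma$ is coplanar, then $\Sigma\subset\Pi$ and $|\Sigma|\in\{4,6\}$ by Remark~\ref{remark:G0}. Otherwise $|\Sigma|=6$ by Remark~\ref{remark:prime}. No five of these points are coplanar, since then any five would be. So the complements of different quadrangles in $\Sigma$ are disjoint, and they split $\Sigma$ into three pairs. The three lines spanned by these pairs are pairwise coplanar, hence meet at a fixed point.

In case (II) the surface $S$ is smooth if $b=0$. If $b\ne 0$, then $\G=G_0$. An orbit of nodes would then have length $7$, because $S$ is smooth at the coordinate points, and this is impossible. Finally, the curves in the last assertion contain at most seven nodes and no quadrangles.
\end{proof}

\section{Non-canonical points}\label{section:points}

By a \emph{boundary} we mean $D=\frac{2}{n}\mathcal{M}$, where $\mathcal{M}\subset|nH|$ is an invariant mobile linear system. In intersections we replace each copy of $\mathcal{M}$ by its own general member. Thus $D^2$ is an effective cycle of degree $8$. A subvariety is \emph{non-canonical} for $D$ if it is the center of a divisor with negative discrepancy with respect to $(X,D)$.

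\begin{theorem}[{see \cite[\S3.3]{CS16}, \cite{CTZ}}]\label{theorem:NF}
The threefold $X$ is $G$-birationally superrigid if and only if $(X,D)$ is canonical for every boundary $D$. Let $\mathrm{Aut}^G(X)\subset\Gamma\subset\mathrm{Bir}^G(X)$ be a subgroup. If every invariant mobile linear system can be transformed by an element of $\Gamma$ into one whose boundary is canonical, then $X$ is $G$-birationally rigid and $\mathrm{Bir}^G(X)=\Gamma$.
\end{theorem}

We use the following local facts, see \cite[\S3]{Co}. A curve $Z$ is non-canonical if and only if $\mult_ZD>1$. If $(X,\lambda D)$ is not klt at the generic point of $Z$, then $\mult_Z(D^2)\geqslant 4/\lambda^2$. If a smooth point $P$ is non-canonical, then
\begin{equation}\label{equation:4n2}
\mult_P(D^2)>4.
\end{equation}
A node is non-canonical if and only if $D$ has multiplicity greater than $1$ along the exceptional divisor of its blow up.

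\begin{remark}\label{remark:small}
Let $Y\to X$ be an equivariant birational morphism such that $Y$ is terminal and $-K_Y$ is nef and big. Suppose that the morphism given by a large multiple of $-K_Y$ is small. Then a multiple of $-K_Y-\epsilon H$ is mobile for small rational $\epsilon>0$. For the corresponding boundary, all exceptional divisors of $Y\to X$ have negative discrepancies. The same applies to $\P^3$ in place of $X$.
\end{remark}

\begin{proposition}\label{proposition:nodes}
An orbit $\Sigma$ of nodes is non-canonical for some boundary if and only if $|\Sigma|\leqslant 7$ and $\Sigma$ contains no quadrangle.
\end{proposition}

\begin{proof}
Call a finite subset of $\P^3$ \emph{heavy} if there is a mobile linear system $\mathcal{L}$ of surfaces of some degree $e$ with multiplicities $\mu_i>e/2$ at its points. Pulling back and pushing forward by $\tau$, we see that $\Sigma$ is non-canonical for some boundary if and only if it is heavy. Subsets of heavy sets are heavy. A quadrangle is not heavy, as one sees by intersecting with a general conic through it. So we assume that $\Sigma$ contains no quadrangle. Then two lines, each containing three points of $\Sigma$, are skew. Hence either $\Sigma$ is in general position, or it consists of $r\geqslant 2$ triples on pairwise skew lines.

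Suppose that $|\Sigma|\leqslant 7$. Any $k\geqslant 4$ points on a twisted cubic are heavy. Indeed, take the plane through three of them and the cones over the cubic with vertices at the others. These surfaces have degree $2k-5$ and multiplicities $k-2$, and they have no common component. This covers all sets of at most six points in general position. If $r=2$, take the three planes joining the first line to the points of $\Sigma$ on the second line, add any two planes through the second line, and also interchange the lines. This gives $e=5$ and $\mu_i=3$.

If $|\Sigma|=7$, then up to an affine transformation of $\mathbb{Z}/7$ the set of exponents in Remark~\ref{remark:prime} is $\{0,1,2,3\}$ or $\{0,1,2,4\}$. In the former case $\Sigma$ lies on a twisted cubic. In the latter case it consists of seven of the eight distinct common zeros of $ty-x^2$, $tz-y^2$, $tx-z^2$. So the blow up of $\P^3$ at $\Sigma$ has nef and big anticanonical class. A curve on which this class vanishes lies in an intersection of two quadrics of the net, and such intersections are smooth at $\Sigma$. Thus it is a line through two points or a twisted cubic through six points of $\Sigma$, and Remark~\ref{remark:small} applies.

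Now suppose that $k=|\Sigma|\geqslant 8$ and $\Sigma$ is heavy. Let $E$ be the exceptional divisor of the blow up of $X$ at $\Sigma$. The nodes are cut out by cubics, so $(2H-\nu E)^2\cdot(3H-E)=24-2k\nu^2$ is non-negative for some $\nu>1$. Hence $k\leqslant 11$. If $r=3$, then the nine points lie on nine different transversals to the three lines, as there are no quadrangles. Then $\G$ acts faithfully on the rational curve parameterizing the transversals and has an orbit of length $9$. So it is cyclic or dihedral, which is impossible. Thus $\Sigma$ is in general position.

We claim that $\Sigma$ contains eight points no seven of which lie on a twisted cubic. We may assume that some twisted cubic $\Gamma$ contains seven points of $\Sigma$; by Remark~\ref{remark:seven} it contains no more. Distinct twisted cubics have at most five common points, so $k\geqslant 9$ because $\Sigma$ is an orbit. Choose $P,P'\in\Sigma\setminus\Gamma$. A twisted cubic through $P$, $P'$ and five points of $\Sigma\cap\Gamma$ omits a pair of points of $\Sigma\cap\Gamma$, and different cubics omit disjoint pairs. Remove from $\Sigma\cap\Gamma$ a point that is in none of these pairs, and add $P$ and $P'$. This proves the claim.

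Blow up these eight points in $\P^3$. Let $h$ be the class of a plane, and put $A_j=2h-\sum_{i\leqslant j}E_i$ for $j=7,8$. A curve negative on $A_j$ lies in an intersection of two irreducible quadrics, and it is not a line, a conic, or a twisted cubic. So it is a quartic passing through eight points and singular at one of them, say at the first one. Hence $A_7$ is nef, and either $A_8$ is nef or $A_7-E_1$ is effective. Intersecting $\mathcal{L}$ with $A_8^2$ or with $A_7\cdot(A_7-E_1)$, we get $4e\geqslant 8\min\mu_i$, which is a contradiction.
\end{proof}

\begin{proposition}\label{proposition:smooth-points}
A smooth point $P\in X$ is non-canonical for some boundary $D$ if and only if it satisfies \textup{(B)}. In this case $\mult_PD>2$.
\end{proposition}

\begin{proof}
Let $P$ be non-canonical, and let $\Omega$ be its orbit. If $|\tau(\Omega)|\geqslant 4$, then $\tau(\Omega)$ contains four points no three of which are collinear, since there are no invariant lines. These points are cut out by quadrics, and \eqref{equation:4n2} gives $16=2H\cdot D^2>16$.

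Suppose that $|\tau(\Omega)|=3$. Then the $G_0$-orbit of $P$ consists of three points $P_1,P_2,P_3$ over the coordinate points of $\Pi$. Blow them up. By \eqref{equation:4n2} the class $3H-2\sum E_i$ is not nef. Using cubics singular at the three points, we see that a negative curve lies over a side of the coordinate triangle. An irreducible preimage of a side has at most one singular point and is not negative. So there is a line in $X$ through $P_1$ and $P_2$. As these points are smooth, Lemma~\ref{lemma:intransitive} shows that we are in case (I) with $\beta=0$. Then the $P_i$ lie in a plane $A\subset X$ given by $t=w\pm\sqrt{\alpha}f=0$. By inversion of adjunction, $(A,D|_A)$ is not log canonical at three non-collinear points. Since $D|_A$ has degree $2$, the connectedness theorem implies that its non-log canonical locus is a point or a line. This is a contradiction.

Thus $\tau(\Omega)=\{O\}$. Intersecting $D^2$ with a general plane through $O$, we get $\Omega=\{P\}$. We now argue as in \cite{ACPS}. Let $Y\to X$ be the blow up of $P$, with exceptional divisor $E\cong\Pi$. If $\mult_PD\leqslant 2$, then the restriction to $E$ of the proper transform of $D$ has degree at most $2$ and is not log canonical. As above, this gives an invariant point or line in $\Pi$, which is impossible. So $\mult_PD>2$. Then every line through $P$ lies in the base locus, and (B) holds.

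Conversely, let $P$ satisfy (B). Then $-K_Y=2(H-E)$ and $(H-E)^3=1$, and $\sigma(P)$ is the only base point of $|H-E|$. The curves on which $K_Y$ vanishes are the lines through $P$. So Remark~\ref{remark:small} applies.
\end{proof}

\section{Blow ups of curves}\label{section:blow-ups}

Call a reduced curve $Z\subset X$ \emph{admissible} if it is smooth at the nodes of $X$, and its singularities are ordinary double points, ordinary cusps, or triple points with three independent tangent directions. Let $d$ be its degree and $g=1-\chi(\OO_Z)$. Let $\kappa$ be the number of nodes of $X$ on $Z$ plus the number of triple points of $Z$. Let $\pi\colon Y\to X$ be the blow up of the symbolic powers of $\II_Z$, with exceptional divisor $E$.

Near a node we can write $X=\{u_1v=u_2u_3\}$ and $Z=\{u_1=u_2=u_3=0\}$. There $\pi$ is the blow up of $u_1,u_2,u_3$ with weights $2,1,1$. Near a triple point $\pi$ is toric, with new rays $e_i+e_j$. In both cases we get one singular point, of type $\frac12(1,1,1)$. Elsewhere $\pi$ is the usual blow up, and $Y$ is terminal and Gorenstein. So $2E$ is Cartier, and $-K_Y=2H-E$ is $\pi$-ample. By relative vanishing, $R\pi_*\OO_Y(-E)=\II_Z$. Thus the Riemann--Roch formula gives $10-2d+g=\frac12(-K_Y)^3+3-\frac{\kappa}{4}$, and we obtain
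$$
H^3=2,\qquad H^2\cdot E=0,\qquad H\cdot E^2=-d,\qquad E^3=2-2g-2d-\frac{\kappa}{2}.
$$

\begin{remark}\label{remark:E}
Let $\Gamma\not\subset Z$ be an irreducible curve in $X$; we use the same letter for its proper transform. Then $E\cdot\Gamma$ is at most the length of $\Gamma\cap Z$ plus the $\delta$-invariant of $\Gamma$. A node of $X$ contributes $\frac12$ to $E\cdot\Gamma$ if near it $Z\cup\Gamma$ has an ordinary double point and is cut out on $X$ by a smooth surface in $\P(1,1,1,1,2)$. Finally, suppose that $Z$ is irreducible, $\tau|_Z$ is an embedding, and $\sigma(Z)\neq Z$. Then $E\cdot\sigma(Z)\leqslant 2d$. Indeed, locally $\II_Z$ contains $w-q$ for a local section $q$ of $\OO_{\P^3}(2)$, and $w-q$ restricts to $2w$ on $\sigma(Z)$.
\end{remark}

\begin{lemma}\label{lemma:test}
Suppose that $Z$ is admissible and $G$-irreducible, and $m=\mult_ZD>1$ for some boundary $D$. Let $N=aH-E$ be nef. Then
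\begin{equation}\label{equation:test}
K_Y^2\cdot N=a(8-d)-2d+2g-2+\frac{\kappa}{2}>0.
\end{equation}
Moreover, $-K_Y\cdot B\cdot N>0$ for every effective $\mathbb{Q}$-Cartier divisor $B$ with $H\cdot B\cdot N>0$.
\end{lemma}

\begin{proof}
The class $-K_Y$ is a positive combination of $H$ and the mobile class $2H-mE$.
\end{proof}

Now we show that the curves in (C) and (E) are non-canonical for some boundaries.

\begin{lemma}\label{lemma:C}
Suppose that \textup{(D)} does not hold, and let $Z$ be a curve as in \textup{(C)}. Then $|-K_Y|$ gives a generically two-to-one morphism that contracts no divisors. Its image is a quadric of rank four in $\P^4$ for a pair of lines, and $\P^3$ for a twisted cubic.
\end{lemma}

\begin{proof}
We have $\kappa=0$ by Lemma~\ref{lemma:orbits}. The curve $Z$ is cut out by sections of $2H$, so $|-K_Y|$ is free. Suppose that the union $B$ of the contracted divisors is not empty. Since $K_Y^2\cdot E=8$ and $\mathrm{rk}\,\Cl(X)^G=1$, we have $B\equiv b_1H-b_2E$ with $b_1>0$, $b_2\in\mathbb{Z}$, and $(8-d)b_1=8b_2$. Restricting $\pi(B)$ to a general surface in $|H|$, we see that $2b_1$ and $2b_1^2$ are integers, so $b_1\in\mathbb{Z}$.

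Let $Z$ be a twisted cubic. Then $h^0(-K_Y)=4$, $(-K_Y)^3=2$, and $B\equiv j(8H-5E)$ for a positive integer $j$. A general $T\in|-K_Y|$ is a smooth $K3$ surface resolving a double plane branched in a reduced sextic. The divisor $B|_T$ is the reduced exceptional divisor of this resolution. So $B^2\cdot T=-2k$, where $k\leqslant 15$ is the number of singular points of the sextic. On the other hand, $B^2\cdot T=-34j^2$, which is a contradiction.

Let $Z$ be a pair of lines. After adding a quadratic form to $w$, they are given by $w=x_0=x_1=0$ and $w=y_0=y_1=0$, and $X$ is given by
$$
w^2+w(g_{20}+g_{11}+g_{02})+f_{31}+f_{22}+f_{13}=0,
$$
where the subscripts are the bi-degrees in $x$ and $y$. The sections $x_iy_j$ and $w$ map $Y$ two-to-one onto a quadric cone, and the discriminant of this cover is
$$
(w^2+wg_{11}+f_{22})^2-4(wg_{20}+f_{31})(wg_{02}+f_{13}).
$$
It does not vanish at the vertex, so the anticanonical model of $Y$ has two nodes over the vertex. The proper transform of $\{x_0=0\}$, for a general choice of $x_0$, is Cartier on $Y$, but its image is not $\mathbb{Q}$-Cartier at these nodes. Hence some curve $\Gamma$ is contracted to one of them. The singularity is terminal and isolated, so $\Gamma\not\subset B$. But $B$ is a positive multiple of $-3K_Y-2H$, so $B\cdot\Gamma<0$. This is a contradiction.
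\end{proof}

\begin{lemma}\label{lemma:E}
Suppose that \textup{(D)} does not hold. Then every curve $Z$ in \textup{(E)} is non-canonical for some boundary. Moreover, an invariant conic in $\P^3$ through an orbit of four nodes lies in $S$, and thus gives such a curve.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:orbits}, we are in case (I). It is enough to find a mobile subsystem of some $|nH|$ with multiplicity $\mu>n/2$ along $Z$, since the system of all divisors in $|nH|$ with multiplicity at least $\mu$ is invariant.

Let $\{u=0\}\subset\Pi$ be an invariant conic through an orbit of four nodes. By Remark~\ref{remark:G0}, these nodes are cut out on it by another $G_0$-invariant conic $u'=0$. Then $b=0$, and $F|_\Pi$ is a $G_0$-invariant quadratic form in $u$ and $u'$, hence a monomial. It is not a square, since $S$ has isolated singularities. So $X$ is given by $uu'=w^2-t^2(t^2+af)$ after scaling $u'$, and the conic lies in $S$. The pencil spanned by $u$ and $t^2$ has multiplicity $2$ along $Z$.

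Let $Z$ be a tripod. Then $\tau(Z)$ is the union of the coordinate axes through $O$. If six nodes lie on these axes, then after scaling we have
\begin{equation}\label{equation:octahedron}
F=Q^2+btxyz+\beta s,\qquad Q=t^2-f.
\end{equation}
We may assume that $u=w-Q$ vanishes on $Z$. As $u(u+2Q)=btxyz+\beta s$, both $u$ and $xyz$ vanish doubly along $Z$. If $\beta=0$, then $\{t=u=0\}$ is an invariant plane in $X$, contrary to $\mathrm{rk}\,\Cl(X)^G=1$. So $\beta\neq0$, and $u^3$ and $(xyz)^2$ span a mobile pencil with $n=6$ and $\mu\geqslant 4$.

Let $Z$ be a rational quartic, and put $C=\tau(Z)$. The section $w|_Z$ has degree $8$ and vanishes at an orbit of length $6$, so it is zero by Lemma~\ref{lemma:rational-curves}. Thus $C\subset S$. The six nodes are not in $\Pi$, and each is fixed by an involution in $G_0$, so they lie on the axes. Hence \eqref{equation:octahedron} holds. The unique quadric containing $C$ is smooth and invariant, so it is $Q=0$. The surface $S$ cuts out on it $C+C'$, where $C$ has bi-degree $(3,1)$ and $C'$ has bi-degree $(1,3)$. By Lemma~\ref{lemma:rational-curves}, the curve $C'$ is smooth, and it meets $C$ transversally at the six nodes and at an orbit $\Xi$ of length $4$. In particular $\beta\neq 0$. Then $(C+C')\cap\Pi$ is given by $f=s=0$ and consists of eight distinct points. So $\Xi\not\subset\Pi$, the points of $\Xi$ span $\P^3$, and they are not nodes. No two of them lie on a ruling of the quadric, since $G_0$ preserves both families of rulings and is doubly transitive on $\Xi$.

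The sections $w$ and $Q$ cut out $Z+Z'$, where $Z'$ is the preimage of $C'$. One has $-K_Y\cdot Z'=8-4-3=1$. So $-K_Y$ is nef, and $(-K_Y)^3=1$. By Remark~\ref{remark:small}, it remains to show that no divisor is contracted. Suppose otherwise. The union of the contracted divisors is $\sigma$-invariant. It does not contain the irreducible anticanonical surface $Q=0$. Since $K_Y^2\cdot H=4$ and $K_Y^2\cdot E=7$, we get a form $\theta$ of degree $7j>0$ on $\P^3$, not divisible by $Q$, that vanishes to order $4j$ along $Z$.

Let $\varphi$ and $\varphi'$ be local equations of $C$ and $C'$ on the quadric at a point of $\Xi$. The preimage of the quadric is $w^2=\varphi\varphi'$, and on it $\theta\in(w,\varphi)^{4j}$. Therefore $\theta\in\varphi^{2j}(\varphi,\varphi')^{2j}$ on the quadric. So there is a divisor of bi-degree $(j,5j)$ with multiplicity at least $2j$ at the points of $\Xi$. The curves of bi-degree $(1,2)$ through $\Xi$ form a mobile pencil, and intersecting with them gives $7j\geqslant 8j$. This is absurd.
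\end{proof}

\section{Non-canonical curves}\label{section:exclusion}

In this section we prove the following result.

\begin{proposition}\label{proposition:curves}
Suppose that neither \textup{(D)} nor \textup{(E)} holds. Let $D$ be a boundary without non-canonical points, and let $Z$ be a $G$-irreducible curve with $m=\mult_ZD>1$. Then $Z$ is a pair of skew lines or a twisted cubic.
\end{proposition}

Assume that $Z$ is a counterexample, and put $C=\tau(Z)$. We keep the notation $d$, $g$, $\kappa$, $Y$, $E$ of Section~\ref{section:blow-ups}. A \emph{quadrisecant} is a line that meets $C$ in at least four distinct points.

\begin{lemma}\label{lemma:basic}
One has $2\leqslant d\leqslant 7$, the map $Z\to C$ is birational, and $C$ has only finitely many quadrisecants. The components of $Z$ contained in a surface $A\subset X$ of degree $e$ have total degree less than $2e$.
\end{lemma}

\begin{proof}
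We have $8=H\cdot D^2\geqslant m^2d$, and $C$ is not a line. The mobile divisor $\tau_*D$ has degree $4$ and multiplicity at least $m\deg(Z/C)$ along $C$. Intersecting it with a moving secant or quadrisecant gives the next two assertions. The last one follows from $H\cdot D\cdot A=2e$.
\end{proof}

\begin{lemma}
The curve $C$ is not contained in a plane.
\end{lemma}

\begin{proof}
Otherwise $C\subset\Pi$ and $d\leqslant 3$ by Lemma~\ref{lemma:basic}. So $C$ is a smooth conic or the coordinate triangle.

Let $C$ be a conic. Then $\kappa\in\{0,6\}$ because (E) does not hold. If $\kappa=6$, then $S|_\Pi=2C$, so $Z$ lies in a plane contained in $X$, contrary to Lemma~\ref{lemma:basic}. If $\kappa=0$, then $N=2H-E$ is nef, $B=H-E$ is effective, and $-K_Y\cdot B\cdot N=0$, contrary to Lemma~\ref{lemma:test}.

Let $C$ be the triangle. Then $F$ is a square on its sides, and its vertices are not nodes. So we are in case (I), we may assume that $\alpha=1$, and $\beta\in\{0,-4\}$. If $\beta=0$, then $Z$ again lies in a plane. If $\beta=-4$, then $Z$ consists of the line $Z_1=\{t=z=0,\ w=\pm(x^2-y^2)\}$ and its cyclic shifts $Z_2$ and $Z_3$. The surface $\tau^{-1}(\Pi)$ has six nodes, two on each $Z_i$. On this surface $\sigma(Z_1)^2=0$ and $\sigma(Z_1)\cdot Z_i=1$ for all $i$. Hence $2=D\cdot\sigma(Z_1)\geqslant 3m$, which is absurd.
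\end{proof}

\begin{lemma}\label{lemma:O}
The group $G$ has no fixed points on $C$.
\end{lemma}

\begin{proof}
Let $P\in Z$ be a point over $O$. The tangent directions to $Z$ at $P$ form a $G_0$-invariant subset of $\Pi$. It contains no quadrangle, since otherwise $\mult_PD\geqslant 2m>2$. So it consists of the three coordinate points, and $\mult_PZ$ is divisible by three.

Suppose that $C$ is a cone with vertex $O$. Then $Z$ is a tripod over the coordinate axes. In case (I), a multiple zero of $F$ on an axis is a singular point of $S$, so (D) or (E) holds. In case (II) we have $\kappa=1$, the class $N=2H-E$ is nef, and $xyz$ gives an effective divisor $B\sim 3H-2E$. Then $-K_Y\cdot B\cdot N=0$, contrary to Lemma~\ref{lemma:test}.

So the projection of $C$ from $O$ is an invariant cycle of degree $d-\mult_OC\leqslant 4$ through the coordinate points. By Remark~\ref{remark:G0}, either $d=6$ and this cycle is the triangle, or $d=7$ and it is a reduced quartic.

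If $d=6$, then $C$ consists of three conics through $O$ in the coordinate planes. The diagonal subgroup of $G_0$ acts faithfully on each of them and fixes $O$. So it is cyclic, and we are in case (II). On a component of $Z$ over $z=0$ the function $w/t^2$ is $\delta$-invariant of degree at most $4$, hence constant. This contradicts $w^2=t^4+\alpha xy^3$.

If $d=7$, then $C$ is irreducible. In case (I) all orbits of $(\mathbb{Z}/2)^2$ on its normalization have even length, which is impossible as $C\cdot\Pi=7$. So we are in case (II), where all invariant quartics in $\Pi$ are smooth. Hence $Z\cong C$ is admissible with $g=5$ and $\kappa=1$. A quadric through $C$ would be a cone with vertex $O$, so there is none. The cubics through $C$ form at least a net. Their base cycle is $C$ plus an invariant cycle of degree at most two, and the latter is zero by Remark~\ref{remark:G0}. So $3H-E$ is nef by Remark~\ref{remark:E}, contrary to \eqref{equation:test}.
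\end{proof}

From now on, every non-empty invariant subset of $C$ has at least three points. Moreover, if $C$ is a union of lines, then they do not all meet each other, since such lines are coplanar or concurrent.

\begin{lemma}\label{lemma:Nadel}
Suppose that $d\geqslant 6$. Then $Z\cong C$, and $H^1(\II_Z(2H))=H^1(\OO_Z(2H))=0$. In particular, $h^0(\II_Z(2H))=10-2d+g$.
\end{lemma}

\begin{proof}
Let $\lambda\leqslant 2/m<2$ be the log canonical threshold of $D$ at the generic points of $Z$, and let $\mathcal{J}$ be the multiplier ideal of $\lambda D$. Every curve in the support of $\OO_X/\mathcal{J}$ occurs in $D^2$ with multiplicity greater than $1$. So these curves have total degree at most $7$. As there are no invariant lines, their union is $Z$, and $\II_Z/\mathcal{J}$ has finite support. By Nadel vanishing \cite[\S9.4]{La} we have $H^1(\mathcal{J}(2H))=0$. Thus $H^1(\II_Z(2H))=0$, and $h^0(\OO_Z(2H))\leqslant 11$.

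A general plane section of $C$ consists of at most seven points, no four of them collinear. So it imposes independent conditions on forms of degree at least three. Hence $H^1(\OO_C(j))$ embeds into $H^1(\OO_C(j+1))$ for $j\geqslant 2$, and $H^1(\OO_C(2))=0$. Also $h^0(\OO_C(2))\geqslant 9$, since $C$ lies on at most one quadric. So $\tau_*\OO_Z/\OO_C$ has length at most two. Its support is invariant, hence empty.
\end{proof}

\begin{lemma}\label{lemma:quadric}
The curve $C$ is not contained in a quadric.
\end{lemma}

\begin{proof}
Suppose first that $C$ lies on at least two quadrics. Since it is neither a pair of skew lines nor a twisted cubic, it is a complete intersection of two quadrics. So it is a smooth elliptic quartic or a skew quadrilateral. In the latter case $G$ is transitive, because it preserves the pair of diagonals.

If $Z\not\cong C$, then $Z$ consists of four disjoint lines $Z_i$ over the sides of the quadrilateral, and these sides are not in $S$. So $\kappa\in\{0,8\}$ by Lemma~\ref{lemma:orbits}. For $a\geqslant 2$ the class $aH-E$ can be negative only on the lines $\sigma(Z_i)$, and $E\cdot\sigma(Z_i)=4-\kappa/8$. Taking $a=4-\kappa/8$ contradicts \eqref{equation:test}.

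Thus $Z\cong C$ is admissible, and it is a complete intersection $u_1=u_2=u_3=0$ of forms of degree two in $\P(1,1,1,1,2)$. Then $X$ is given by $\sum u_iv_i=0$, and \eqref{equation:test} with $a=2$ gives $\kappa>0$. A general linear combination $v$ of the $v_i$ has eight zeros on $Z$, and the nodes are among them. If $\kappa=8$, then all $v_i|_Z$ are proportional to $v$. So $X$ is given by $uv+\Phi(u_1,u_2,u_3)=0$, where $u$ is a linear form and $\Phi$ is a quadratic form in the $u_i$. Then $Z$ lies on a surface $\{u=u'=0\}\subset X$ of degree two, contrary to Lemma~\ref{lemma:basic}. If $\kappa<8$, then we are in case (I) and $C$ is elliptic. The group $(\mathbb{Z}/2)^2\subset G_0$ acts on it by translations, so $\kappa=4$. The quadric through $C$ and $O$ cuts out on $\Pi$ an invariant conic through the four nodes. So (E) holds by Lemma~\ref{lemma:E}, which is a contradiction.

Now suppose that $C$ lies on a unique quadric $Q=0$. It is smooth or is a cone with vertex $O\notin C$. By Lemma~\ref{lemma:basic}, either $C$ is a complete intersection of this quadric and a cubic, or the quadric is smooth and $C$ has bi-degree $(3,j)$ with $j\leqslant 2$. In the latter case $C$ is a triple of skew lines, or is irreducible with at most two singular points, so it is smooth. By Lemma~\ref{lemma:Nadel}, in all cases $Z\cong C$. Also $H^1(\II_C(2))=0$, so $w=q$ on $Z$ for a quadratic form $q$. The surface $\{Q=w-q=0\}$ is invariant and isomorphic to the quadric. It is not contained in $X$: otherwise either Lemma~\ref{lemma:basic} fails, or a moving line in $X$ meets $Z$ three times. So it cuts out on $X$ a curve $Z+Z'$, where $Z'$ is an invariant conic or has bi-degree $(1,4-j)$. By Lemma~\ref{lemma:rational-curves}, the curve $Z'$ is smooth and rational.

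Let $k$ be the number of nodes on $Z'$. They are singular points of $Z+Z'$, so they lie on $Z$. We use Lemmas~\ref{lemma:rational-curves} and~\ref{lemma:orbits}.
\begin{itemize}
\item If $j=0$, then $G$ is transitive and $k\in\{0,3,6,9\}$, so $k=0$.
\item If $j=1$, then $Z\cap Z'$ has degree $10$. So it is a reduced union of orbits of lengths $4$ and $6$, and $k\leqslant 4$ because (E) does not hold.
\item If $j=2$, then $Z'$ is a twisted cubic, so $k=0$.
\item If $Z'$ is a conic, then $Z\cap Z'$ is an orbit of length $6$, so $k\in\{0,6\}$.
\end{itemize}

Suppose that $k\leqslant 4$. Let $T\subset X$ be a general surface in the pencil spanned by $Q$ and $w-q$. It is normal with $K_T=0$. The differentials of $Q$ and $w-q$ are independent along $Z'$, and $Z+Z'$ has ordinary double points at the $k$ nodes. So $T$ has nodes at these points and is smooth elsewhere on $Z'$. Thus $(Z')^2=-2+k/2\leqslant 0$. Write $D|_T=mZ+m'Z'+\Omega$, where $\Omega$ is effective and does not contain $Z'$. Then $(m-1)Z+\Omega\equiv(1-m')Z'$. So $m'<1$, and intersecting with $Z'$ gives a contradiction.

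Suppose that $k=6$. Then $S|_\Pi$ is a double conic. We may assume that $F=Q^2+tc$ and $q=tl$ for a cubic form $c$ and a linear form $l$. So $C$ is given by $Q=c-tl^2=0$. The cubic surface $w-Q-tl=c-tl^2-2Ql=0$ lies in $X$ and contains $Z$, contrary to Lemma~\ref{lemma:basic}.
\end{proof}

\begin{lemma}\label{lemma:secant}
The curve $C$ is not a smooth irreducible curve with $(d,g)=(5,0)$ or $(6,2)$.
\end{lemma}

\begin{proof}
Put $L=\OO_C(1)$, and let $V\subset H^0(L)$ be the space of linear forms. Let $M$ be $\OO_{\P^1}(1)$ or $\omega_C$, respectively. The map
$$
H^0(L\otimes M^{-1})\to\mathrm{Hom}\big(H^0(M),H^0(L)/V\big)
$$
has a non-zero kernel, because the dimensions are $5$ and $4$, or $3$ and $2$. This kernel is an invariant linear system of divisors of degree four, each of which is contained in a line. As there are no invariant lines, the system has positive dimension and at most one base point. By Lemma~\ref{lemma:O} it is free. So $C$ has infinitely many quadrisecants, contrary to Lemma~\ref{lemma:basic}.
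\end{proof}

\begin{lemma}\label{lemma:5}
One has $d\neq 5$.
\end{lemma}

\begin{proof}
Suppose that $d=5$. Then $G$ is transitive, since $\Pi$ has no invariant cycles of degree five. Let $C$ be a union of lines. If two of them meet, then they form a pentagon. Its vertices are in general position by Remark~\ref{remark:prime}, so $\G$ is cyclic or dihedral, which is impossible. So the lines are pairwise skew. For $r\geqslant 2$ skew lines the class $rH-E$ is nef. Indeed, products of linear forms show that a negative curve must lie over $C$, while each single line is cut out by sections of $2H$. Now \eqref{equation:test} gives $\kappa>10$, so each line contains three nodes and lies in $S$. We get five disjoint configurations of type $D_4$ on the minimal resolution of $S$. This is impossible, because its Picard rank is at most $20$.

So $C$ is irreducible. It has at most two singular points, hence is smooth. By Lemmas~\ref{lemma:quadric} and~\ref{lemma:secant}, it is elliptic and $H^1(\II_C(2))=0$. Thus $\II_C$ is $3$-regular, and $w=q$ on $Z$ for a unique quadratic form $q$. So $3H-E$ is nef, and \eqref{equation:test} gives $\kappa>0$.

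The translations in $\G$ have order dividing five. They do not form the group $(\mathbb{Z}/5)^2$, because its Heisenberg extension acts irreducibly on $H^0(\OO_C(1))$. As $\G$ is neither cyclic nor dihedral, we get $\G\cong\mathbb{Z}/5\rtimes\mathbb{Z}/4$. Its orbits on $C$ have lengths $5$, $10$, $20$, so the nodes on $C$ form an orbit of length $10$. The invariant quartic $T=\{F=q^2\}$ contains $C$ and is singular at these nodes.

Choose coordinates $x_i$, $i\in(\mathbb{Z}/5)^*$, such that $\G$ is generated by $x_i\mapsto\zeta_5^ix_i$ and $\rho\colon x_i\mapsto x_{2i}$. The involution $\rho^2$ fixes two lines $x_{-i}=\pm x_i$ pointwise, and it fixes four points of $C$. Since $d$ is odd, three of these points lie on one line $\ell$, and one lies on the other. Two of the four points are nodes interchanged by $\rho$, so both lie on $\ell$. Hence $\ell\subset T$. The equation of $T$ is the sum of a quadratic form in $x_1x_4$ and $x_2x_3$ and of a linear combination of $x_1^3x_2$, $x_2^3x_4$, $x_4^3x_3$, $x_3^3x_1$. Restricting to $\ell$, we see that the first summand vanishes. All four coefficients of the second one are non-zero by $\rho$-invariance. So $T$ is smooth, which is a contradiction.
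\end{proof}

\begin{lemma}\label{lemma:7}
One has $d\neq 7$.
\end{lemma}

\begin{proof}
Suppose that $d=7$. By Lemmas~\ref{lemma:Nadel} and~\ref{lemma:quadric}, we have $Z\cong C$ and $g\in\{4,5\}$. If $C$ is a union of lines, then each meets exactly four others, because meeting at most two gives $g\leqslant 1$. Using an element of order seven, label them so that $\ell_i$ meets $\ell_{i\pm1}$ and $\ell_{i\pm 2}$. Then the triples $\ell_i,\ell_{i+1},\ell_{i+2}$ are all coplanar or all concurrent. Hence so are the seven lines, which is impossible. Thus $C$ is irreducible.

If $g=5$, then $\chi(\OO_C(1))=3$, so there is a non-zero map $\OO_C(1)\to\omega_C$. Its cokernel has length one. The map is unique up to scaling, because $C\not\cong\P^1$. This gives a fixed point on $C$. Therefore $g=4$, and
\begin{equation}\label{equation:h0}
H^0(\II_Z(2H))=0.
\end{equation}
Case (I) is impossible because $d$ is odd, as in the proof of Lemma~\ref{lemma:O}. In case (II) the $G_0$-invariant function $w/t^2$ on $Z$ has degree less than $21$, so it is constant, contrary to \eqref{equation:h0}. Thus $G$ is transitive. Then $C$ is smooth or has four non-coplanar singular points with $\delta$-invariant one, so $Z$ is admissible.

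We claim that $\kappa\leqslant 10$. The nodes are among the $14$ zeros of $w|_Z$. If $\kappa>10$, then the remaining zeros form an invariant cycle of degree at most three. So $\kappa=14$, and the nodes form one orbit by Lemma~\ref{lemma:orbits}. Thus $\G$ contains an element of order seven and acts faithfully on a smooth curve of genus $4$ or $0$. The former is impossible by the Riemann--Hurwitz formula, and the latter by Lemma~\ref{lemma:rational-curves}.

By \eqref{equation:test}, the class $3H-E$ is negative on some curve $\Gamma$. The cubics through $C$ form at least a pencil. Their base cycle is $C+C'$, where $C'$ is invariant of degree at most two. By Remark~\ref{remark:E}, the curve $\Gamma$ lies over $C'$. So $C'$ is a pair of skew lines, and $C\cup C'$ is a complete intersection of two cubics. By adjunction, each of the two lines meets $C$ in a scheme of length four. By Remark~\ref{remark:E} again, $\Gamma$ is a line that meets $Z$ in a scheme of length four. By symmetry, there is such a line $\Gamma'$ over the other component of $C'$. Then $Z\cup\Gamma\cup\Gamma'\to C\cup C'$ is an isomorphism, since the arithmetic genera are equal. A complete intersection is projectively normal, so $w|_Z$ is the restriction of a quadratic form. This contradicts \eqref{equation:h0}.
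\end{proof}

The remaining cases $d=4$ and $d=6$ both lead to a sextic of genus three.

\begin{lemma}\label{lemma:4}
Suppose that $d=4$. Then $G$ is transitive, $Z$ consists of four skew lines, and $\kappa\in\{8,12\}$. Moreover, $X$ contains an invariant pair of skew lines $\Gamma_1$, $\Gamma_2$, each of which meets all components of $Z$.
\end{lemma}

\begin{proof}
As $C$ is not on a quadric, it consists of four pairwise skew lines $\ell_i$. They have one or two common transversals. So they have two, these are skew, and $G$ is transitive. The class $4H-E$ is nef, as in the proof of Lemma~\ref{lemma:5}. So $\kappa>0$ by \eqref{equation:test}, and $\kappa\in\{8,12\}$.

Suppose that the lines $\Gamma_j$ do not exist. Consider the cubics that are unions of the quadric through three of the $\ell_i$ and a plane through the fourth one. They show that a curve negative on $3H-E$ lies over a transversal. So $3H-E$ is nef by Remark~\ref{remark:E}, and $\kappa=12$ by \eqref{equation:test}. Then all $\ell_i$ lie in $S$. Since $\ell_1$ contains three nodes, some plane is tangent to $S$ along $\ell_1$. On this plane $F=y^2h$, where $y=0$ defines $\ell_1$. The other three lines meet the plane at three points of the conic $h=0$. These points are not collinear, since otherwise a transversal would lie in $S$ and give a line $\Gamma_j$. So two of them span a line that is not contained in the conic.

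The quadric $v^2=h$ maps to $X$ by $w=yv$. Its general plane section through these two points gives a moving curve of degree two that meets $Z$ at four smooth points of $X$, counted on the section. So $4\geqslant 4m$, which is absurd.
\end{proof}

\begin{lemma}\label{lemma:6}
Suppose that $d=6$. Then $g=3$, and $Z$ is an irreducible curve, a union of two twisted cubics, or the union of the edges of a tetrahedron. It is admissible, $H^1(\II_Z(H))=0$, the class $3H-E$ is nef, and either $\kappa=6$ or $\kappa\geqslant 8$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:Nadel} and~\ref{lemma:quadric}, we have $Z\cong C$ and $g\in\{2,3\}$. If $C$ is irreducible, then it is smooth or has three singular points with $\delta$-invariant one, and $g=3$ by Lemma~\ref{lemma:secant}.

If $C$ has two components, then they are twisted cubics meeting in a scheme of length $g+1$. If this scheme is supported at three points, then $G$ is intransitive, and $G_0$ acts faithfully on $\P^1$ preserving three points, which is absurd. So the cubics meet transversally at four points, and $g=3$.

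If $C$ consists of three conics, then $O$ is the only common point of their planes. So no point lies on all three conics, and $g\equiv 1\pmod 3$, which is not the case.

If $C$ consists of six lines, then its total $\delta$-invariant is $7$ or $8$. It is not divisible by three, so some point lies on at least three lines. The orbit of this point has at least three elements. So exactly three non-coplanar lines pass through the point, and the orbit has even length, hence length four. Thus $C$ is a tetrahedron and $g=3$.

In each case the singular points of $C$ are not nodes, since (D) does not hold. Also $h^0(\OO_C(1))=4$. For the tetrahedron this is clear, and in the other cases $\omega_C(-1)$ has negative degree on each component. So $H^1(\II_Z(H))=0$, the sheaf $\II_C$ is $3$-regular, and $3H-E$ is nef. Now \eqref{equation:test} gives $\kappa\geqslant 5$, and Lemma~\ref{lemma:orbits} excludes $\kappa=5$ and $\kappa=7$.
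\end{proof}

Put $Z^+=Z$ if $d=6$, and $Z^+=Z\cup\Gamma_1\cup\Gamma_2$ if $d=4$. By Lemma~\ref{lemma:orbits} there are no nodes on the lines $\Gamma_j$. So $Z^+$ is an admissible sextic of arithmetic genus three with the same $\kappa$ as $Z$, and $X$ is singular. Since $h^0(\OO_{Z^+}(2H))=10$ and $C$ is not on a quadric, $Z^+$ lies on a unique surface $T\in|2H|$, given by $w=q$. It is invariant, and we identify it with the quartic $F=q^2$ in $\P^3$.

\begin{lemma}\label{lemma:DuVal}
The surface $T$ has only Du Val singularities.
\end{lemma}

\begin{proof}
Note that a singular point of $T$ is a node of $X$ if and only if $q$ vanishes at it. So a curve of degree $e$ in $\mathrm{Sing}(T)$ contains at least one and at most $2e$ nodes.

Suppose that $T$ is not integral. Then $Z$ is covered by an orbit of its components, which consists of one cubic, of two quadrics, or of at most four planes. For a cubic, $G$ is intransitive and $d=6$, contrary to Lemma~\ref{lemma:basic}. Each of two quadrics contains a twisted cubic, three lines, or two skew lines of $Z$. They are smooth, since otherwise their vertices form an invariant subset of $C$. So a moving line in $X$ meets $Z$ twice, and $2\geqslant 2m$. For planes, Lemma~\ref{lemma:basic} shows that $d=4$ and there are four planes. Each of them contains $\Gamma_1$ or $\Gamma_2$. So some $\Gamma_j$ lies in $\mathrm{Sing}(T)$ and contains a node, which is impossible.

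Suppose that $T$ is integral but not normal. Its singular curve is invariant, has degree at most three, and has no moving trisecants. So it is a pair of skew lines, a twisted cubic, a smooth conic, or a tripod. The nodes on it give (D) or (E).

Thus $T$ is normal. It has at most two non-Du Val points by \cite[Theorem~1]{Um}, so only $O$ can be such a point. Suppose that it is. Then we are in case (I), and $d=6$. Invariant conics in $\Pi$ are smooth, so $\mult_OT\geqslant 3$, and $T$ is given by
$$
b'txyz+\alpha'f^2+\beta's=0.
$$
If $b'=0$, then $T$ is a cone, and a curve on it that avoids $O$ has degree divisible by four. So $b'\neq 0$, and $\alpha'\neq 0$ by normality. Then $T$ is the image of the blow up of $\Pi$ at the twelve, possibly infinitely near, points $xyz=\alpha'f^2+\beta's=0$, and the triangle is contracted to $O$. The exceptional classes form two $G_0$-orbits, each with two classes over every side. The proper transform of $C$ is disjoint from that of the triangle. So it has degree six in $\Pi$ and multiplicities $\mu$ and $\mu'$ at the two orbits, where $\mu+\mu'=3$. Its arithmetic genus $10-3\mu(\mu-1)-3\mu'(\mu'-1)$ is either $4$ or at most $-8$. But this genus lies between $-5$ and $3$, since the curve is a partial normalization of $C$. This is a contradiction.
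\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:curves}]
Now let $Y$ and $E$ refer to the blow up of $Z^+$. By Lemma~\ref{lemma:DuVal} and inversion of adjunction, the proper transform $T_Y\in|-K_Y|$ of $T$ is a crepant partial resolution of $T$. Let $\widetilde{T}$ be the minimal resolution, which is a $K3$ surface. On it $H$ and $2E$ are integral classes, and
$$
H^2=4,\qquad H\cdot E=6,\qquad E^2=4+\frac{\kappa}{2}.
$$
The class $R=3H-2E$ satisfies $H\cdot R=0$ and $R^2=2\kappa-20$. So $\kappa\leqslant 10$ by the Hodge index theorem.

If $\kappa=10$, then $d=6$ and $R$ is trivial on $T_Y$. Since $H^1(\OO_Y(H-E))=H^1(\II_Z(H))=0$, there is an effective divisor $B\sim 3H-2E$ on $Y$. But $-K_Y\cdot B\cdot(3H-E)=0$, contrary to Lemma~\ref{lemma:test}.

If $\kappa=9$, then $R$ is an invariant root orthogonal to $H$. So it is supported over a single point of $T$, which is $G$-fixed. As $E\cdot R=1$, this point lies on $Z$, contrary to Lemma~\ref{lemma:O}.

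It remains to consider $\kappa=6$ and $\kappa=8$. Put $N=5H-2E$ and $N=4H-2E$, respectively. We claim that $N$ is nef on $Y$. A negative curve lies in $T_Y$, has positive degree, and is a fixed curve of $|N|$ on $\widetilde{T}$. Let $M$ be the mobile part of this linear system. Note that a moving curve on $\widetilde{T}$ has degree at least three.

For $\kappa=8$ we have $N^2=0$ and $H\cdot N=4$ on $\widetilde{T}$, so $M\neq 0$. Thus the fixed part has degree at most one. It is invariant, so its degree is zero.

For $\kappa=6$ we have $N^2=H\cdot N=8$, so $h^0(M)\geqslant 6$. Then $|M|$ is not composed of a pencil. Hence $M^2\geqslant 8$, and $H\cdot M\geqslant 6$ by the Hodge index theorem. In this case $d=6$ and $G$ is intransitive, so a negative curve $\Gamma$ is a conic over $\Pi$. But the scheme $C\cap\Pi$ does not lie on a conic, because $H^1(\II_C(1))=H^0(\II_C(2))=0$. So $E\cdot\Gamma\leqslant 5$ and $N\cdot\Gamma\geqslant 0$. This proves the claim.

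If $d=6$, the claim contradicts \eqref{equation:test} with $a=\frac52$ or $a=2$. So $d=4$ and $\kappa=8$, the class $-K_Y$ is nef, and $K_Y^3=0$. Write $E=E_Z+E_1+E_2$, where $E_j$ lies over $\Gamma_j$. Blowing up first $Z$ and then the lines $\Gamma_j$, we get a small modification of $Y$. After the first step $\Gamma_j$ has anticanonical degree $-2$, so $K_Y^2\cdot E_j=-2+2=0$. Hence $K_Y^2\cdot E_Z=K_Y^2\cdot E=4$. The proper transform $D_Y$ of $D$ satisfies
$$
0\leqslant K_Y^2\cdot D_Y=4-4m<0,
$$
which is absurd.
\end{proof}

\section{$G$-birational rigidity}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
As explained in Section~\ref{section:groups}, we may assume that there are no invariant lines in $\P^3$ and no $G$-fixed nodes. If (B) or (D) holds, then there is a non-canonical boundary by Propositions~\ref{proposition:smooth-points} and~\ref{proposition:nodes}. If (D) does not hold but (C) or (E) does, then there is one by Remark~\ref{remark:small} and Lemmas~\ref{lemma:C} and~\ref{lemma:E}. If none of the conditions holds, then all boundaries are canonical by Propositions~\ref{proposition:nodes}, \ref{proposition:smooth-points}, and~\ref{proposition:curves}. It remains to apply Theorem~\ref{theorem:NF}.
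\end{proof}

Corollary~\ref{corollary:transitive} follows from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:orbits}.

\begin{proof}[Proof of Theorem~\ref{theorem:rigid}]
We may assume that (A) does not hold. Let $Y\to X$ be the blow up of a point in (B), of a pair of lines in (C), or of a twisted cubic in (C). By the proof of Proposition~\ref{proposition:smooth-points} and by Lemma~\ref{lemma:C}, the anticanonical morphism of $Y$ contracts no divisors. It is generically two-to-one onto a variety $V$, which is $\P(1,1,1,2)$, a quadric of rank four, or $\P^3$, respectively. In the first case this holds because the anticanonical model is a del Pezzo threefold of degree one. In the second case $G$ interchanges the two families of planes in $V$. So $\mathrm{rk}\,\Cl(V)^G=1$ in all cases.

The Galois involution $\iota$ of $Y\to V$ commutes with $G$ and is an isomorphism in codimension one. Hence $H+\iota^*H\sim_{\mathbb{Q}}-jK_Y$. Intersecting with $K_Y^2$, we find that $j=2$, $3$, and $5$, respectively.

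Let $\mathcal{M}\subset|nH|$ be an invariant mobile linear system whose boundary is not canonical. By Propositions~\ref{proposition:nodes}, \ref{proposition:smooth-points}, and~\ref{proposition:curves}, its proper transform on one of these threefolds $Y$ has class $-\mu K_Y-(2\mu-n)H$ with $2\mu>n$. Then $\iota$ transforms $\mathcal{M}$ into a subsystem of $|n'H|$, where
$$
n'=n-2(j-1)(2\mu-n)<n.
$$
After finitely many such steps the boundary becomes canonical, and Theorem~\ref{theorem:NF} applies.
\end{proof}

\begin{remark}\label{remark:X15}
Let $X_{15}$ be the threefold $w^2=4\sum x_i^4-(\sum x_i^2)^2$, where $x_0+\ldots+x_4=0$. The equality $\mathrm{rk}\,\Cl(X_{15})^{\A_5}=1$ is stated in \cite{CPS16} and disputed in \cite{Av19}, so let us verify it. One has $\mathrm{rk}\,\Cl(X_{15})=6$ by \cite[Theorem~8.1]{Pr}. The group $\A_5$ transitively permutes the ten planes
$$
x_i+x_j=0,\qquad w=2x_i^2+2x_j^2-\sum\nolimits_k x_k^2.
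$$
They cut out $(-1)$-curves on a general surface in $|H|$. Two of these curves meet if and only if their pairs of indices overlap. The intersection matrix has eigenvalues $5$, $0$, $-3$ with multiplicities $1$, $4$, $5$, so its rank is six. Thus the planes span $\Cl(X_{15})\otimes\mathbb{Q}$, and their sum spans its invariant part.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollary:A5}]
By \cite[\S\S2--3]{CPS16}, the space $\P^3$ is the projectivization of the irreducible representation $W_4$ of $\A_5$ or of the faithful irreducible representation $U_4$ of $2.\A_5$, and $S$ has at most nodes. The threefold $X_5$ is not $\A_5$-birationally superrigid by \cite[\S3]{CPS16}. If $X\neq X_5$ is singular, then its nodes form one orbit of length $10$, or $X=X_{15}$.

Let us check that $\mathrm{rk}\,\Cl(X)^{\A_5}=1$. By Remark~\ref{remark:X15} and \cite[\S3]{Cl}, it is enough to show that an orbit of ten nodes does not lie on a quadric. For $W_4$ this is done in \cite[\S3]{CPS16}. The irreducible summands of $\mathrm{Sym}^2U_4$ have dimensions $3$, $3$, $4$. So the quadrics through the nodes, if any, form at least a net. Its base locus has more than eight points, so it contains an invariant curve of degree at most three. This curve is a twisted cubic and is the whole base locus, contrary to Remark~\ref{remark:seven}.

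By Corollary~\ref{corollary:transitive}, it remains to exclude (C). There are no invariant pairs of lines, since $\A_5$ has no subgroups of index two. On an invariant twisted cubic in $X$ the section $w$ has degree six, while all orbits have length at least $12$. So the cubic lies in $S$. But there are no invariant twisted cubics in $\P(W_4)$ by \cite[\S4]{CPS16}. In $\P(U_4)$, the only invariant quartic containing such a cubic is its tangent surface by \cite[\S2]{CPS16}, and this surface has non-isolated singularities.
\end{proof}

\end{document}
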